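\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{itheorem}{Theorem}
\newtheorem{icorollary}[itheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{innerctheorem}{Theorem}
\newenvironment{ctheorem}[1]
  {\renewcommand\theinnerctheorem{#1}\innerctheorem}
  {\endinnerctheorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ce}{\mathcal{C}}
\newcommand{\Tv}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\startproblem}{$\blacktriangleright$\,\,}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codeg}{codeg}
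\DeclareMathOperator{\Dep}{Dep}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rel}{rel}

\begin{document}

\title[Codegree decompositions of point configurations]{Codegree decompositions of point configurations:\\ the sharp bound for weak Cayley decompositions and Tverberg points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nill and Padrol proved that a $d$-dimensional point configuration of degree $\delta$ has a weak Cayley decomposition of length at least $d+1-3\delta$, and conjectured the bound $d+1-2\delta$. We prove their conjecture, as well as a stronger conjecture of Padrol on codegree decompositions. In fact, every point configuration has a codegree decomposition into pieces whose dimension is at most twice their degree.

The bound $d+1-2\delta$ is sharp for all $d\ge 2\delta$, and for $d>2\delta$ it is attained only by joins. Dually, a point of halfspace depth $k$ with respect to $n$ points spanning $\RR^r$ is a Tverberg point of order $2k-(n-r)$.
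\end{abstract}

\maketitle

\section{Introduction and motivation}

\subsection{Introduction}
This paper answers three related questions.\smallskip

\startproblem A polytope that is more than $\lfloor d/2\rfloor$-neighborly is a simplex. If we ask only that every $k$ points of a configuration lie in a common facet, there are many more examples with $k>d/2$, such as pyramids, prisms over simplices and Lawrence polytopes. Each of these has several faces with pairwise disjoint complements.

\begin{problem}\label{prob:cayley}
How many such faces must there be, in terms of $d$ and $k$?
\end{problem}

\startproblem The existence of these faces gives a lower bound on $k$, but in general it does not determine the largest possible $k$.

\begin{problem}\label{prob:structure}
Is every configuration with $k>d/2$ assembled from smaller ones in a way that accounts exactly for the largest $k$?
\end{problem}

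\startproblem A point that lies in the convex hulls of $m$ disjoint subsets of a set $S$ has halfspace depth at least $m$. The converse fails.

\begin{problem}\label{prob:tverberg}
How many disjoint subsets can be guaranteed around a very deep point?
\end{problem}

Nill and Padrol \cite{NP} showed that Problems~\ref{prob:cayley} and~\ref{prob:tverberg} are Gale dual to each other, gave a first bound, and conjectured the optimal one. Padrol \cite{Padrol} conjectured an answer to Problem~\ref{prob:structure}. We prove both conjectures.

The results are stated in this section and translated into statements on vector configurations in Section~\ref{sec:vectors}. Section~\ref{sec:weak} contains a short proof of the first conjecture. Section~\ref{sec:codeg}, which does not depend on it, contains the proof of the second.

\subsection{The main notions and results}
Throughout, $A$ is a finite configuration of labeled, possibly repeated, points that affinely span $\RR^d$. The empty set counts as a proper face of $\conv(A)$, of dimension $-1$.

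\begin{definition}[\cite{NP}]
The \emph{codegree} $\codeg(A)$ is the least size of a subset of $A$ that lies in no proper face of $\conv(A)$. The \emph{degree} is $\deg(A)=d+1-\codeg(A)$.

A \emph{weak Cayley decomposition} of length $m$ is a partition $A=A_0\uplus A_1\uplus\dots\uplus A_m$ such that, for $1\le i\le m$, the set $A\setminus A_i$ consists of all the points of $A$ on some proper face $F_i$. The part $A_0$ may be empty.
\end{definition}

The main theorem of \cite{NP} provides a weak Cayley decomposition of length at least $d+1-3\deg(A)$. Our first result is \cite[Conjecture~3]{NP}.

\begin{itheorem}\label{thm:weak}
Every $d$-dimensional point configuration of degree $\delta\le d/2$ has a weak Cayley decomposition of length at least $d+1-2\delta$.
\end{itheorem}

A weak Cayley decomposition has \emph{quotients} $A/F_i$. To form $A/F_i$, homogenize $A$, project the vectors of $A_i$ along the linear span of $F_i$, and rescale the images by positive numbers so that they lie on an affine hyperplane. The result is a point configuration of dimension $d-\dim F_i-1$. The next notion is due to Padrol \cite[Chapter~8]{Padrol}.

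\begin{definition}
A weak Cayley decomposition is a \emph{codegree decomposition} if
\[\codeg(A)=\sum_{i=1}^m\codeg(A/F_i).\]
\end{definition}

Padrol conjectured that there is always a codegree decomposition of length at least $d+1-2\delta$. Our main result proves this and also describes the quotients.

\begin{itheorem}\label{thm:codeg}
Every $d$-dimensional point configuration of degree $\delta$ has a codegree decomposition whose quotients, of dimensions $d_i$ and degrees $\delta_i$, satisfy
\[d_i\le 2\delta_i\qquad\text{for all } i.\]
At least $d+1-2\delta$ of these quotients satisfy $d_i=2\delta_i$.
\end{itheorem}

In particular, a configuration with no codegree decomposition of length at least two has $d\le2\delta$. This is the inequality that holds for the vertex set of every simplicial polytope other than a simplex.

Theorem~\ref{thm:codeg} also determines the cases of equality in Theorem~\ref{thm:weak}. Recall that $A$ is the \emph{join} of $A_1,\dots,A_m$ if these sets partition $A$ and $d+1=\sum_i(\dim A_i+1)$.

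\begin{icorollary}\label{cor:join}
Let $A$ have dimension $d$ and degree $\delta<d/2$. Its longest weak Cayley decomposition has length exactly $d+1-2\delta$ if and only if $A$ is the join of $d+1-2\delta$ configurations, each of which has dimension twice its degree and has no weak Cayley decomposition of length two.

In particular, if $A$ is not a join of two nonempty configurations, then it has a weak Cayley decomposition of length at least $d+2-2\delta$.
\end{icorollary}

For $\delta=1$ and $d\ge3$, the corollary says that either $A$ is a $(d-2)$-fold pyramid over a planar configuration, or $A$ has a weak Cayley decomposition of length $d$. This is the dichotomy behind the classification in \cite[Theorem~2]{NP}, so the corollary extends it to all degrees.

\begin{example}
Joins of pentagons attain the bound of Theorem~\ref{thm:weak} \cite[Example~2.7]{NP}. To attain it for any given $d\ge2\delta\ge2$, start with the vertices of a cyclic $2\delta$-polytope with $4\delta+1$ vertices. This configuration has degree $\delta$. Two facets cover at most $4\delta$ vertices, so it has no weak Cayley decomposition of length two. Its $(d-2\delta)$-fold pyramid has degree $\delta$, and its longest weak Cayley decomposition has length $d+1-2\delta$. For $\delta=0$, take a simplex.
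\end{example}

\subsection{Core and Tverberg points}
Let $S$ be a finite point configuration. Its \emph{$k$-core} $\Ce_k(S)$ consists of the points $x$ such that each closed halfspace containing $x$ contains at least $k$ points of $S$. We write $\Tv_m(S)$ for the set of points that lie in the convex hulls of $m$ disjoint subsets of $S$.

\begin{ctheorem}{\ref{thm:codeg}$_{\mathrm T}$}\label{thm:tverberg}
Let $S$ consist of $n$ points that affinely span $\RR^r$, and let $x\in\Ce_k(S)$ with $k\ge1$. There are disjoint subsets $S_1,\dots,S_m$ of $S$, with $m\ge 2k-(n-r)$, and positive integers $k_1,\dots,k_m$ with sum $k$, such that $x\in\Ce_{k_i}(S_i)$ for all $i$. In particular, if $2k>n-r$, then
\[\Ce_k(S)\subseteq\Tv_{2k-(n-r)}(S).\]
\end{ctheorem}

The first assertion is the form of Padrol's conjecture given in the summary of \cite{Padrol}. The order obtained in \cite{NP} was $3k-2(n-r)$.

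\subsection{Earlier work}
To our knowledge, $d+1-3\delta$ was the best general bound so far. Both conjectures were known in special cases. Degree at most one is treated in \cite{NP}. For configurations of $r+d+1$ points, Padrol \cite{Padrol} proved his conjecture when $r\le4$, and found a nontrivial codegree decomposition when $\delta<(2(d+1)-r)/4$. Theorem~\ref{thm:codeg} gives one whenever $\delta<d/2$, regardless of the number of points.

Our proof of Theorem~\ref{thm:weak} follows the induction of Nill and Padrol, which restricts the Gale dual to a hyperplane. That step loses something only when the hyperplane has equally many vectors on both sides. The new point is that these vectors can be replaced by a single vector in the hyperplane at no loss. The replacement resembles splitting off arcs in an Eulerian digraph.

The proof of Theorem~\ref{thm:codeg} works with the discrepancy studied by Padrol \cite{Padrol}, and uses B\'ar\'any's colorful Carath\'eodory theorem \cite{Barany}. Its extremal choices are modeled on the choice of a barrier in matching theory \cite{LP}. A decomposition of a similar shape, with sums of vectors in place of counts of signs, was found by Curran and Cattani for dual defective toric varieties \cite{CC}.

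\subsection{The relation to Ehrhart theory}
Let $P$ be a lattice $d$-polytope whose $h^*$-polynomial has degree $s$. Then $\deg(P\cap\ZZ^d)\le s$ by \cite[Proposition~1.6]{BN}. Hence, for $d>2s$, the lattice points of $P$ have a codegree decomposition of length at least $d+1-2s$. Our arguments do not produce a lattice projection onto a unimodular simplex. They therefore do not settle the corresponding conjecture on lattice Cayley polytopes, for which see \cite{DN,HNP}.

\section{Vector configurations and the dual degree}\label{sec:vectors}

\subsection{Notation}
A \emph{vector configuration} $V$ is a finite labeled family of vectors in a finite-dimensional real vector space. Subsets and partitions refer to labels, and $V+z$ is obtained by appending $z$ as a new element. The space $\Dep(V)$ of linear dependences has dimension $|V|-\rank V$. A linear functional is \emph{generic} for $V$ if it vanishes on no nonzero element of $V$.

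A nonempty subset of $V$ is a \emph{positive set} if it has a linear dependence whose coefficients are all strictly positive. A union of positive sets is positive. By Gordan's theorem, a configuration contains no positive set if and only if some functional is positive on all its elements.

\subsection{The dual degree and additive partitions}
The \emph{dual codegree} of $V$ is
\[\kappa(V)=\min_u\,\bigl|\{v\in V: u(v)\le0\}\bigr|,\]
where $u$ ranges over all linear functionals. By Gordan's theorem, it is also the least size of a subset of $V$ that meets every positive set. If $\dim\Dep(V)=d+1$, the \emph{dual degree} is $\delta=d+1-\kappa(V)$. We call
\[\varphi(V)=2\kappa(V)-|V|+\rank V=d+1-2\delta\]
the \emph{excess} of $V$.

Every partition $V=V_1\uplus\dots\uplus V_m$ satisfies $\kappa(V)\ge\sum_i\kappa(V_i)$.

\begin{definition}
A partition is \emph{additive} if $\kappa(V)=\sum_i\kappa(V_i)$. A subset $Q\subseteq V$ is \emph{additive} if the partition $V=Q\uplus(V\setminus Q)$ is. A nonempty configuration is \emph{indecomposable} if it has no nonempty proper additive subset.
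\end{definition}

The following facts are immediate from the inequality above, and we use them freely. Merging parts of an additive partition gives an additive partition. Any collection of its parts is an additive partition of their union. Replacing one part by an additive partition of that part preserves additivity. In particular, every configuration has an additive partition into indecomposable parts. Finally, an additive partition satisfies
\begin{equation}\label{eq:excess}
\varphi(V)=\sum_i\varphi(V_i)-\Bigl(\sum_i\rank V_i-\rank V\Bigr)\le\sum_i\varphi(V_i).
\end{equation}

\subsection{The main results for vector configurations}

\begin{ctheorem}{\ref{thm:weak}$_{\mathrm D}$}\label{thm:weakD}
Every vector configuration $V$ contains at least $\varphi(V)$ pairwise disjoint positive sets.
\end{ctheorem}

\begin{ctheorem}{\ref{thm:codeg}$_{\mathrm D}$}\label{thm:codegD}
Every vector configuration $V$ contains pairwise disjoint positive sets $V_1,\dots,V_m$ such that
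\[\kappa(V)=\sum_{i=1}^m\kappa(V_i)\qquad\text{and}\qquad\varphi(V_i)\le1\ \text{ for all }i.\]
\end{ctheorem}

For such sets, the spaces $\Dep(V_i)\subseteq\Dep(V)$ have disjoint supports. Since $\varphi=2\kappa-\dim\Dep$, it follows that
\begin{equation}\label{eq:count}
\sum_{i=1}^m\varphi(V_i)-\varphi(V)=\dim\Dep(V)-\sum_{i=1}^m\dim\Dep(V_i)\ge0.
\end{equation}
So at least $\varphi(V)$ of the $V_i$ have excess exactly $1$.

\subsection{The relation with the degree of point configurations}
Let $V$ be a Gale dual of $A$; see \cite[Section~2]{NP} or \cite[Lecture~6]{Ziegler}. This means that $V$ has the same labels as $A$, and that $\Dep(V)$ is the space of affine functions restricted to $A$.

The positive sets of $V$ are thus the supports of the nonzero affine functions that are nonnegative on $A$. In other words, they are the complements of the proper faces. Consequently $\codeg(A)=\kappa(V)$, and weak Cayley decompositions of $A$ correspond to families of disjoint positive sets $V_1,\dots,V_m$. Moreover, $\Dep(V_i)$ consists of the affine functions that vanish on $F_i$. Hence $V_i$ is a Gale dual of $A/F_i$ up to positive rescaling, and
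\[\codeg(A/F_i)=\kappa(V_i),\qquad d_i+1-2\delta_i=\varphi(V_i).\]
Theorems~\ref{thm:weak} and~\ref{thm:codeg} therefore follow from Theorems~\ref{thm:weakD} and~\ref{thm:codegD} and from \eqref{eq:count}.

\begin{proof}[Proof of Corollary~\ref{cor:join}]
The Gale dual of a join is the direct sum of the Gale duals of its factors. A positive set in a direct sum is a union of positive sets of the summands. So the maximal length of a weak Cayley decomposition is additive under joins, which proves the ``if'' part.

Conversely, suppose that the maximal length is $d+1-2\delta=\varphi(V)$, and take $V_1,\dots,V_m$ from Theorem~\ref{thm:codegD}. Then $m\le\varphi(V)$. By \eqref{eq:count}, we get $m=\varphi(V)$, $\varphi(V_i)=1$ for all $i$, and $\Dep(V)=\bigoplus_i\Dep(V_i)$. The constant function has full support, so $A_0=\emptyset$. The space of affine functions on $A$ is the direct sum of the spaces of affine functions on the $A_i$. Thus $A$ is the join of the $A_i$, and $V_i$ is a Gale dual of $A_i$. Each $A_i$ has dimension twice its degree because $\varphi(V_i)=1$. By the additivity of the maximal length, no $A_i$ has a weak Cayley decomposition of length two.
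\end{proof}

\subsection{The relation with core and Tverberg points}

\begin{proof}[Proof of Theorem~\ref{thm:tverberg}]
The vector configuration $V=S-x$ has rank $r$ and $\kappa(V)\ge k$. Theorem~\ref{thm:codegD} and \eqref{eq:count} give $m'\ge2k-(n-r)$ disjoint subsets of $S$, with respect to which $x$ has positive depths with sum $\kappa(V)$. If $m'\le k$, choose positive integers $k_i$, bounded by these depths, with sum $k$. If $m'>k$, keep $k$ of the subsets and take all $k_i=1$. There are enough of them because $k\le\kappa(V)\le n-r$, as some functional is positive on a basis contained in $V$.
\end{proof}

\section{Weak Cayley$^\star$ decompositions}\label{sec:weak}

In this section we prove Theorem~\ref{thm:weakD}.

\subsection{Balanced hyperplanes}

\begin{lemma}\label{lem:balanced}
Let $h$ be a functional that is positive on exactly $q\ge1$ elements of $V$ and negative on exactly $q$ elements. Put
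\[W=V\cap\ker h,\qquad y=\sum_{v\in V\setminus W}\frac{v}{|h(v)|}.\]
Then $y\in\ker h$ and $\kappa(W+y)\ge\kappa(V)-q+1$.
\end{lemma}

\begin{proof}
After positive rescaling, $V\setminus W$ consists of vectors $a_1,\dots,a_q$ with $h(a_i)=1$ and $b_1,\dots,b_q$ with $h(b_i)=-1$. Then $y=\sum_i(a_i+b_i)$, and $h(y)=0$.

Let $u$ be any functional, and let $N$ be the number of elements of $W$ on which $u\le0$. Every functional $u+sh$ agrees with $u$ on $W$.

Suppose that $u(y)\le0$. Taking $s$ large shows that $\kappa(V)\le N+q$. So $u$ is nonpositive on $N+1\ge\kappa(V)-q+1$ elements of $W+y$.

Suppose that $u(y)>0$. Number the vectors so that
\[u(a_1)\ge\dots\ge u(a_q)\qquad\text{and}\qquad u(b_1)\le\dots\le u(b_q).\]
Some index $i$ has $u(a_i)+u(b_i)>0$, so we can choose $s$ with $-u(a_i)<s<u(b_i)$. Then $u+sh$ is positive on the $q+1$ vectors $a_1,\dots,a_i,b_i,\dots,b_q$. Hence $\kappa(V)\le N+q-1$, and $u$ is nonpositive on $N\ge\kappa(V)-q+1$ elements of $W+y$.
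\end{proof}

\subsection{The proof of Theorem~\ref{thm:weakD}}

\begin{proof}
We use induction on $r=\rank V$. If $r=0$, then $\varphi(V)=|V|$ and each element is a positive set.

Let $r\ge1$. Choose a hyperplane $\ker h$ of $\lin V$ that is spanned by $W=V\cap\ker h$. Say that $h$ is positive on $p$ elements and negative on $q$ elements, where $p\ge q$ and $p\ge1$. Adding a large multiple of $h$ to a functional that attains $\kappa(W)$ shows that $\kappa(V)\le\kappa(W)+q$.

If $p>q$, then
\[\varphi(W)\ge2(\kappa(V)-q)-(|V|-p-q)+r-1\ge\varphi(V),\]
and the induction hypothesis for $W$ finishes the proof.

If $p=q$, take $y$ from Lemma~\ref{lem:balanced}. The configuration $W+y$ has rank $r-1$, and
\[\varphi(W+y)\ge2(\kappa(V)-q+1)-(|V|-2q+1)+r-1=\varphi(V).\]
By induction it contains at least $\varphi(V)$ disjoint positive sets. At most one of them contains $y$. In that one we replace $y$ by all the elements of $V\setminus W$. It remains a positive set, because $y$ is a strictly positive combination of these elements, and it remains disjoint from the others.
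\end{proof}

\section{Codegree$^\star$ decompositions}\label{sec:codeg}

The heart of Theorem~\ref{thm:codegD} is the following statement, whose proof occupies most of this section.

\begin{proposition}\label{prop:key}
Every indecomposable vector configuration has excess at most $1$.
\end{proposition}

\subsection{Some simplifications}
A zero vector is always an additive subset, and it has excess $1$. So it suffices to treat \emph{irreducible} configurations, meaning those without zero vectors. For these we define
\[f_V(u)=\sum_{v\in V}\sgn u(v),\qquad\Delta(V)=\max_u f_V(u).\]
The number $\Delta(V)$ is the \emph{discrepancy} of $V$. The function $f_V$ is odd, so $|f_V|\le\Delta(V)$.

For generic $w$ and small $\varepsilon>0$, the value $f_V(u)$ is the average of the two values $f_V(u\pm\varepsilon w)$. Hence $\Delta(V)$ is attained at a generic functional. So is $\kappa(V)$, since a small perturbation keeps positive values positive. Therefore
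\[\Delta(V)=|V|-2\kappa(V),\qquad\varphi(V)=\rank V-\Delta(V).\]
Thus $\Delta$ is subadditive, and a partition is additive exactly when $\Delta(V)=\sum_i\Delta(V_i)$. Note also that $f_V(u)\equiv|V|\pmod2$ for generic $u$.

Let $\Omega(V)\subseteq(\lin V)^*$ be the set of generic functionals $u$ with $f_V(u)=\Delta(V)$. It is nonempty, open, and closed under multiplication by positive scalars. For the empty configuration it is the zero space.

We prove Proposition~\ref{prop:key} by induction on the rank. In rank at most $1$ it follows from $\Delta\ge0$. We now fix $r\ge2$ and assume it in all ranks less than $r$. We will use this assumption in the following form:
\begin{equation}\label{eq:IH}\tag{IH}
\parbox{0.82\textwidth}{every irreducible configuration of rank less than $r$ has an additive partition whose parts $P$ satisfy $\Delta(P)\ge\rank P-1$.}
\end{equation}

\subsection{Subconfigurations and quotients}
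Our first aim is to choose the partition in \eqref{eq:IH} so that each part can be contracted without disturbing the others. We need the following version of the colorful Carath\'eodory theorem.

\begin{theorem}[{B\'ar\'any \cite[Theorem~2.3]{Barany}}]\label{thm:barany}
Let $X_1,\dots,X_k\subseteq\RR^k$ be sets whose convex hulls contain the origin, and let $x_0\in\RR^k$ be arbitrary. There are points $x_i\in X_i$, $1\le i\le k$, with $0\in\conv\{x_0,x_1,\dots,x_k\}$.
\end{theorem}

\begin{lemma}\label{lem:cones}
Let $E_i$, $i\in I$, be finitely many subspaces of a vector space $E$ such that
\[\sum_{i\in J}\dim E_i-\dim\sum_{i\in J}E_i\le|J|-1\qquad\text{for all nonempty }J\subseteq I.\]
Let $\Omega_i\subseteq E_i^*$ be nonempty open sets, closed under multiplication by positive scalars. Assume that $0\in\conv\Omega_i$ for all but at most one $i$. Then some $u\in E^*$ satisfies $u|_{E_i}\in\Omega_i$ for all $i$.
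\end{lemma}

\begin{proof}
Let $Z$ be the kernel of the summation map $\bigoplus_iE_i\to E$. Define $\pi_i\colon E_i^*\to Z^*$ by $\pi_i(u_i)(z)=u_i(z_i)$. Functionals $u_i\in E_i^*$ have a common extension to $E$ if and only if $\sum_i\pi_i(u_i)=0$. So, with $K_i=\pi_i(\Omega_i)$, we must show that $0\in\sum_{i\in I}K_i$.

Choose $I_0\subseteq I$ maximal with $0\in\sum_{i\in I_0}K_i$, where the empty sum is $\{0\}$. Put $G=\sum_{i\in I_0}\pi_i(E_i^*)$. The set $\sum_{i\in I_0}K_i$ is open in $G$, contains $0$, and is closed under positive scalars. It is therefore all of $G$.

Suppose that $J=I\setminus I_0$ is nonempty. The annihilator of $G$ in $Z$ is $Z\cap\bigoplus_{i\in J}E_i$. By hypothesis, $k=\dim(Z^*/G)$ is thus at most $|J|-1$. Apply Theorem~\ref{thm:barany} in $Z^*/G$ to the images of $k+1$ of the sets $K_i$ with $i\in J$, taking $x_0$ from the exceptional set if it is among them. We obtain a nonempty $J'\subseteq J$, elements $g_i\in K_i$ and numbers $\lambda_i>0$ with $\sum_{i\in J'}\lambda_ig_i\in G$. Since $\sum_{i\in I_0}K_i=G$, this gives $0\in\sum_{i\in I_0\cup J'}K_i$, contradicting the choice of $I_0$.
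\end{proof}

\begin{lemma}\label{lem:origin}
Let $P$ be irreducible of rank less than $r$. If no nonempty additive subset $Q\subseteq P$ has $\varphi(Q)\le0$, then $0\in\conv\Omega(P)$.
\end{lemma}

\begin{proof}
Otherwise there is a nonzero $z\in\lin P$ with $u(z)\le0$ for all $u\in\Omega(P)$. A functional $u$ that is generic for $P+z$ then has either $u(z)<0$ or $f_P(u)\le\Delta(P)-2$. Hence $\Delta(P+z)\le\Delta(P)-1$.

Apply \eqref{eq:IH} to $P+z$, and let $Q+z$ be the part containing $z$. Then
\begin{align*}
\Delta(P)&\le\Delta(Q)+\Delta(P\setminus Q)\le\Delta(Q+z)+1+\Delta(P\setminus Q)\\
&=\Delta(P+z)+1\le\Delta(P),
\end{align*}
so equality holds throughout. Thus $Q$ is additive in $P$, and
\[\Delta(Q)=\Delta(Q+z)+1\ge\rank(Q+z)\ge1.\]
It follows that $Q\neq\emptyset$ and $\varphi(Q)\le0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:flats}
Every irreducible configuration $U$ of rank less than $r$ has an additive partition $U=P_0\uplus\dots\uplus P_m$, where $P_0$ may be empty, with the following properties for every $j$:
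\begin{enumerate}
\item $\varphi(P_j)\le1$;
\item there is a functional $w_j$ that vanishes on $P_j$ and whose restriction to $\lin P_i$ lies in $\Omega(P_i)$ for all $i\ne j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_0$ be maximal under inclusion among the additive subsets of $U$ of excess at most $0$; the empty set is one of these. By \eqref{eq:IH}, $U\setminus P_0$ has an additive partition into nonempty parts $P_1,\dots,P_m$ of excess at most $1$. Choose one with $m$ as small as possible.

Let $i\ge1$. If a nonempty additive subset $Q$ of $P_i$ had $\varphi(Q)\le0$, then $P_0\cup Q$ would be additive in $U$, and would have excess at most $0$ by \eqref{eq:excess}. This is impossible, so Lemma~\ref{lem:origin} gives $0\in\conv\Omega(P_i)$.

For $I\subseteq\{0,\dots,m\}$, put $P_I=\bigcup_{i\in I}P_i$ and
\[\rel(I)=\sum_{i\in I}\rank P_i-\rank P_I=\sum_{i\in I}\varphi(P_i)-\varphi(P_I),\]
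where the second equality is \eqref{eq:excess}. We claim that
\begin{equation}\label{eq:rel}
\rel(I)\le|I|-2\qquad\text{whenever }|I|\ge2.
\end{equation}
If $0\in I$, then $\sum_{i\in I}\varphi(P_i)\le|I|-1$, and $\varphi(P_I)\ge1$ by the maximality of $P_0$. If $0\notin I$, then $\sum_{i\in I}\varphi(P_i)\le|I|$, and $\varphi(P_I)\ge2$ by the minimality of $m$. This proves \eqref{eq:rel}.

Fix $j$ and put $E=\lin U/\lin P_j$. For $i\ne j$ we have $\rel(\{i,j\})=0$, so $\lin P_i$ maps isomorphically onto its image $E_i\subseteq E$. For a nonempty set $J$ of indices different from $j$,
\[\sum_{i\in J}\dim E_i-\dim\sum_{i\in J}E_i=\rel(J\cup\{j\})\le|J|-1.\]
Lemma~\ref{lem:cones}, applied with $\Omega_i=\Omega(P_i)$, now provides $w_j$.
\end{proof}

\subsection{Oscillation on a fiber}
Let $V$ be irreducible of rank $r$, and let $E=\lin V$. For $C\subseteq V$ we put
\[\mu(C)=\rank C+\Delta(V\setminus C).\]
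Call a functional $u_0$ on $\lin C$ \emph{general} if it does not vanish identically on any nonzero subspace of the form $\lin C\cap\lin X$ with $X\subseteq V$. General functionals are dense in $(\lin C)^*$, and they vanish on no element of $V\cap\lin C$. The \emph{fiber} $\cF(u_0)$ is the set of extensions of $u_0$ to $E$ that are generic for $V$. It is nonempty if $u_0$ is general.

\begin{lemma}\label{lem:osc}
Let $C\subseteq V$ have rank at least $2$, and let $u_0\in(\lin C)^*$ be general. Let $M^+$ and $M^-$ be the maximum and the minimum of $f_{V\setminus C}$ on $\cF(u_0)$. Then there is a set $C'$ with $C\subseteq C'\subseteq V$ and
\[\mu(C')\le\rank C+\tfrac12(M^+-M^-).\]
\end{lemma}

\begin{proof}
Put $R=V\setminus C$ and $N=\ker u_0\subseteq\lin C$. Since $\dim N\ge1$, the space $E/N$ has dimension less than $r$. The image of $\lin C$ in $E/N$ is a line, spanned by a vector $e$ with $u_0(e)=1$. The extensions of $u_0$ are exactly the functionals on $E/N$ that take the value $1$ at $e$.

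The number $c=\frac12(M^++M^-)$ is an integer, by parity. Let $R'$ consist of the images of the elements of $R$ in $E/N$, together with $|c|$ copies of $-\sgn(c)\,e$. It is irreducible because $u_0$ is general. On $\cF(u_0)$ we have $f_{R'}=f_R-c$. Every functional on $E/N$ that is generic for $R'+e$ is a nonzero multiple of an element of $\cF(u_0)$. Since $f_{R'}$ is odd, it follows that
\[\Delta(R')=\tfrac12(M^+-M^-).\]

By \eqref{eq:IH}, $R'$ has an additive partition into parts $Q'_i$ with $\Delta(Q'_i)\ge\rank Q'_i-1$. Let $Q_i\subseteq R$ consist of the elements whose images belong to $Q'_i$. There are two kinds of parts.

If $e\in\lin Q'_i$, then
\[\rank(C\cup Q_i)-\rank C=\rank Q'_i-1\le\Delta(Q'_i).\]

If $e\notin\lin Q'_i$, then $Q'_i$ contains none of the added vectors, and $\lin Q_i\cap\lin C\subseteq N$. As $u_0$ is general, this intersection is zero. So the projection is injective on $\lin Q_i$, and $\Delta(Q_i)=\Delta(Q'_i)$.

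Let $C'$ be the union of $C$ and all the $Q_i$ of the first kind. Then $V\setminus C'$ is the union of the $Q_i$ of the second kind. Both the rank modulo $\lin C$ and the discrepancy are subadditive, so
\[\mu(C')\le\rank C+\sum_i\Delta(Q'_i)=\rank C+\Delta(R').\qedhere\]
\end{proof}

\subsection{The proof of Theorem~\ref{thm:codegD}}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Suppose that $V$ is irreducible and indecomposable of rank $r$, and that $\Delta(V)\le r-2$. Put $E=\lin V$. Two elements that are negative multiples of each other contribute nothing to $f_V$, and so would form a proper additive subset. Hence $V$ contains no such pair.

\smallskip
\emph{Step 1: contracting a line.}
The hyperplanes $v^\perp$, $v\in V$, cut $E^*$ into chambers. Choose a chamber on which $f_V=\Delta(V)$, and a facet of this chamber, say in $x^\perp$ with $x\in V$. Put $L=V\cap\RR x$ and $a=|L|$. All elements of $L$ are positive multiples of $x$. For $X\subseteq V\setminus L$, write $\bar X$ for its image in $E/\RR x$. The image $U$ of $V\setminus L$ is irreducible of rank $r-1$.

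A functional $u$ in the relative interior of the facet vanishes exactly on the elements of $L$. On the two sides of the facet, $f_V$ takes the values $f_U(u)\pm a$. So $\Delta(V)=f_U(u)+a\le\Delta(U)+a$. Perturbing an element of $\Omega(U)$ so that it becomes positive on $x$ gives the reverse inequality.

Apply Lemma~\ref{lem:flats} to $U$. We obtain a partition $V\setminus L=P_0\uplus\dots\uplus P_m$ with
\begin{equation}\label{eq:sum}
\Delta(V)=a+\sum_i\Delta(\bar P_i),\qquad\Delta(\bar P_i)\ge\rank\bar P_i-1,
\end{equation}
and functionals $w_j$ on $E$ that vanish on $L\cup P_j$. If $u(x)>0$ and $t$ is large, then
\[f_V(u+tw_j)=a+f_{P_j}(u)+\sum_{i\ne j}\Delta(\bar P_i).\]
The left side is at most $\Delta(V)$. Comparing with \eqref{eq:sum}, we find that for every $j$,
\begin{equation}\label{eq:oneside}
f_{P_j}(u)\le\Delta(\bar P_j)\qquad\text{whenever }u(x)>0.
\end{equation}

\smallskip
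\emph{Step 2: a fiber of small oscillation.}
If $\Delta(P_j)\le\Delta(\bar P_j)$ for all $j$, then \eqref{eq:sum} gives $\Delta(L)+\Delta(V\setminus L)\le\Delta(V)$, and $L$ is a proper additive subset. So some $j$ has $\Delta(P_j)>\Delta(\bar P_j)$, and by parity
\[\Delta(P_j)\ge\Delta(\bar P_j)+2.\]
In particular $P_j\ne\emptyset$. Put $C=L\cup P_j$, so that $\rank C=\rank\bar P_j+1\ge2$. Choose a general $u_0\in(\lin C)^*$ with $f_{P_j}(u_0)=\Delta(P_j)$. By \eqref{eq:oneside}, $u_0(x)<0$.

Let $u\in\cF(u_0)$. On the one hand,
\[f_{V\setminus C}(u)=f_V(u)+a-\Delta(P_j)\le\Delta(V)+a-\Delta(\bar P_j)-2.\]
On the other hand, applying \eqref{eq:oneside} to $-u$ and to the other parts gives
\[f_{V\setminus C}(u)\ge-\sum_{i\ne j}\Delta(\bar P_i)=-\Delta(V)+a+\Delta(\bar P_j).\]
In the notation of Lemma~\ref{lem:osc}, and using \eqref{eq:sum}, we obtain
\[\tfrac12(M^+-M^-)\le\Delta(V)-\Delta(\bar P_j)-1\le\Delta(V)+1-\rank C.\]
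That lemma therefore yields a set $C'\subseteq V$ of rank at least $2$ with
\[\mu(C')\le\Delta(V)+1\le r-1.\]

\smallskip
\emph{Step 3: an additive subset.}
Let $D$ minimize $\mu$ among all subsets of $V$ of rank at least $2$. Then $\mu(D)\le r-1$, whereas $\mu(V)=r$. So $D$ is a nonempty proper subset of $V$.

Choose a general $u_1\in\Omega(D)$, and now let $M^+$ and $M^-$ be the extreme values of $f_{V\setminus D}$ on $\cF(u_1)$. By Lemma~\ref{lem:osc} and the minimality of $\mu(D)$,
\[\tfrac12(M^+-M^-)\ge\mu(D)-\rank D=\Delta(V\setminus D).\]
Since $M^-\ge-\Delta(V\setminus D)$, this forces $M^+\ge\Delta(V\setminus D)$. Hence some $u\in\cF(u_1)$ satisfies
\[f_V(u)\ge\Delta(D)+\Delta(V\setminus D).\]
Thus $D$ is additive, which contradicts the indecomposability of $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codegD}]
Take an additive partition of $V$ into indecomposable parts. By Proposition~\ref{prop:key}, each part has excess at most $1$.

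Suppose that an element $v$ of a part $P$ lies in no positive set of $P$. Then $v\ne0$, so $\kappa(\{v\})=0$. Also $\kappa(P\setminus\{v\})=\kappa(P)$, since these two configurations have the same positive sets. So $\{v\}$ is additive in $P$, and hence $P=\{v\}$.

Every part is therefore either a positive set or a single nonzero vector. The latter have dual codegree $0$. Discarding them leaves the required sets $V_1,\dots,V_m$.
\end{proof}

\end{document}
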